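\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}

\def\shE{{\mathcal E}}
\def\shG{{\mathcal G}}
\def\shL{{\mathcal L}}
\def\shO{{\mathcal O}}
\def\shQ{{\mathcal Q}}
\def\shT{{\mathcal T}}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\def\RG{{\rm R}\Gamma}
\def\lra{\longrightarrow}
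\def\ra{\rightarrow}

\begin{document}

\title[Noncommutative resolutions of exponential rank]{Exponential rank
in noncommutative crepant resolutions of toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Van den Bergh, each Gorenstein affine toric
variety has a noncommutative crepant resolution. We show that the modules
defining such resolutions cannot be kept small. There is a constant $c>1$
and there are Gorenstein toric singularities of arbitrarily large dimension
$d$, all with class group $\ZZ^2$, for which every noncommutative crepant
resolution involves an indecomposable module of rank at least $c^d$. The
proof turns modules into homogeneous bundles on products of projective
spaces and then compares two areas in the class group.
\end{abstract}

\maketitle

\section*{Introduction}

The ring $R=\CC[x,y,z,w]/(xy-zw)$ is singular, but the endomorphism ring of
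the module $R\oplus(x,z)$ has finite global dimension and is
Cohen--Macaulay over $R$. Van den Bergh \cite{VdB 2004} calls
$\End_R(M)$ a \emph{noncommutative crepant resolution} whenever $M\neq0$
is a reflexive module over a normal Gorenstein domain $R$ with these two
properties. He conjectured that every Gorenstein affine toric variety has
one; see \cite{VdB 2023} and \cite{Malter; Sheshmani 2026}.

The main general constructions use direct sums of modules of rank one. Such
sums suffice for invariants of a one-dimensional torus \cite{VdB 2004}, in
dimension three by a theorem of Broomhead \cite{Broomhead 2012}, and for
quasisymmetric torus representations by a theorem of \v Spenko and Van den
Bergh \cite{Spenko; VdB 2017}. The latter authors also found a
four-dimensional singularity for which rank one is not enough, and they
resolved it later by other modules \cite{Spenko; VdB 2020}. Recently,
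Hanihara and Nakajima \cite{Hanihara; Nakajima 2026} studied resolutions
coming from vector bundles of higher rank. This leaves the problem of how
large the ranks have to be. We know of no earlier example forcing a summand
of rank larger than two.

Our purpose is to show that there is no absolute bound, no bound in terms
of the class group, and not even a subexponential bound in terms of the
dimension. For all large $N$ we give a Gorenstein toric ring of dimension
$d=9N-2$ with class group $\ZZ^2$ such that \emph{every module defining a
noncommutative crepant resolution has an indecomposable summand of rank at
least $1.0007^{\,d}$}. The module is not assumed to be graded or
Cohen--Macaulay, or to come from a bundle on a commutative resolution. We
do not construct a resolution for these rings, and the conjecture itself is
not decided here. What we disprove is each version of it with summands of
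subexponential rank.

The rings are obtained by repeating each of nine weights $N$ times. This
produces a large group of automorphisms, and the modules in question, being
rigid, are equivariant. In the homogeneous coordinates of Cox
\cite{Cox 1995} they become homogeneous bundles on a product of projective
spaces. Such a bundle either has exponential rank, or it is represented by
a short complex of line bundles whose degrees are close to each other. In
the second case the Cohen--Macaulay condition confines the degrees to a
region of the class group, and this region is too small to generate the
Grothendieck group of a crepant resolution.

Repeating weights and comparing volumes is the idea behind Efimov's
counterexamples \cite{Efimov 2014} to King's conjecture on line bundles.
The forbidden cones that bound our region appear, for rank one, in the work
of Van den Bergh \cite{VdB 1993} and of Borisov and Hua
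\cite{Borisov; Hua 2009}. The passage from rigid to equivariant objects
follows Keller, Murfet and Van den Bergh \cite{KMV 2011} and Polishchuk
\cite{Polishchuk 2011}.

There are five sections. The first introduces the rings and contains the
precise statement. In Section~2 we attach homogeneous bundles to rigid
modules, and in Section~3 we describe the homogeneous bundles of small
rank. Section~4 draws the consequences of the Cohen--Macaulay condition. In
the final section we pass to a toric stack and count line bundles.

%===========================================================
\section{Interlacing weights}

The ground field is $\CC$, and modules are finitely generated unless they
arise as cohomology. Fix an odd number $k=2m+1\geq5$. We index vectors
$\beta_1,\ldots,\beta_k\in\ZZ^2$ by residues modulo $k$, and call a set of
consecutive residues an \emph{arc}.

\begin{definition}
The vectors $\beta_j$ are \emph{interlacing weights} if they generate
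$\ZZ^2$, have sum zero, lie on pairwise distinct lines, are numbered
counterclockwise, and each $-\beta_j$ lies in the interior of the cone
spanned by $\beta_{j+m}$ and $\beta_{j+m+1}$.
\end{definition}

The last condition says that the weights and their negatives alternate
around the origin. Hence the sets $\{j\mid\lambda(\beta_j)<0\}$, where
$\lambda$ is a linear form vanishing on no weight, are exactly the arcs of
length $m$ or $m+1$. We call these the \emph{half arcs}.

Fix interlacing weights and an integer $N\geq5$. Let
$V=V_1\oplus\ldots\oplus V_k$ with $\dim V_j=N$. The polynomial ring
$S=\CC[V]$ is graded by $\ZZ^k$. For $a\in\ZZ^k$ write
$\beta(a)=\sum a_j\beta_j$. The surjection $\beta\colon\ZZ^k\ra\ZZ^2$
defines a subtorus $G=\GG_m^2$ of $\GG_m^k$, and we are interested in the
toric ring
$$
R=S^G=\bigoplus_{\beta(a)=0}S_a,\qquad d=\dim R=kN-2.
$$
We grade it by total degree, and write $\hat R$ for its completion at the
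irrelevant maximal ideal $\mathfrak m$.

For a set $J$ of indices, let $Z_J\subset V$ be the subspace on which the
components $x_j\in V_j$ with $j\in J$ vanish. The points of
$W=\prod(V_j\setminus0)$ have closed $G$-orbits and trivial stabilizers. So
we have two torus bundles
$$
U\stackrel{q}{\longleftarrow}W\stackrel{p}{\lra}X=(\PP^{N-1})^k,
$$
where $U=W/G$ is a smooth open subset of $\Spec R$. Its complement is the
image of the union of the $Z_{\{j\}}$, and therefore has codimension at
least $N-2$. It follows that $R$ has class group $\ZZ^2$. Since the weights
add up to zero, the canonical class is trivial, and $R$ is Gorenstein.

Next, we attach two areas to the weights. The first is the number
$$
\nu=\sum_{1\leq i\leq m<j\leq i+m}\det(\beta_i,\beta_j).
$$
For the second, consider the polygon
$\Pi=\sum_j[-\frac12,\frac12]\beta_j$, which has $2k$ edges. Given a half
arc $I$, set $\epsilon_j=-1$ for $j\in I$ and $\epsilon_j=1$ otherwise.
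Define
$$
v_I=-\sum_{j\in I}\beta_j=\frac12\sum_j\epsilon_j\beta_j
\qquad\text{and}\qquad
C_I=v_I+\sum_j\RR_{\geq0}\,\epsilon_j\beta_j.
$$
The $v_I$ are the vertices of $\Pi$, and we call the $C_I$ the
\emph{forbidden cones}. Let $h_1,\ldots,h_{2k}$ be the linear forms that
equal $1$ on the successive edges of $\Pi$, with indices read cyclically.
The cone $C_I$ is opposite to the tangent cone of $\Pi$ at $v_I$, so the
forbidden cones are the sets $\{h_i\geq1,\ h_{i+1}\geq1\}$. The complement
of their interiors is
$$
\Omega=\{x\in\RR^2\mid\min(h_i(x),h_{i+1}(x))\leq1\text{ for all }i\}.
$$
From this description we get
\begin{equation}\label{sum}
r\Omega+s\Pi\subset(r+s)\Omega\qquad\text{for }r,s>0.
\end{equation}

The edges of a convex polygon that are visible from an exterior point are
consecutive. Thus $\Omega$ is the union of $\Pi$ and $2k$ triangles, each
bounded by an edge and the prolongations of its two neighbours. If
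$e',e,e''$ are three successive edge vectors, then the triangle over $e$
has area
\begin{equation}\label{triangle}
\frac{\det(e',e)\det(e,e'')}{2\det(e',e'')}.
\end{equation}

We can now state the main result.

\begin{theorem}\label{main}
Suppose the interlacing weights satisfy $\area(\Omega)<4\nu$. Choose
$\varepsilon>0$ with
$$
2k\varepsilon<1\qquad\text{and}\qquad
(1+12\varepsilon)^2\area(\Omega)<4\nu.
$$
Then the following holds for all sufficiently large $N$. If a reflexive
module $M$ over $R$ or over $\hat R$ defines a noncommutative crepant
resolution, then each direct sum decomposition of $M$ contains a summand of
rank at least
$$
\binom{N-1}{\lfloor\varepsilon N\rfloor}.
$$
\end{theorem}

The proof is completed in Section~5. Let us first see that the hypothesis
can be met.

\begin{example}\label{nine weights}
Let $k=9$, and let $\beta_1,\ldots,\beta_9$ be the columns of the matrix
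$$
\left(\begin{array}{rrrrrrrrr}
-2&0&2&3&20&1&-1&-20&-3\\
-1&-20&-3&-2&0&2&3&20&1
\end{array}\right).
$$
They have sum zero, and they generate $\ZZ^2$ because
$\det(\beta_3,\beta_6)=7$ and $\det(\beta_3,\beta_7)=3$. The vectors
$\beta_5,-\beta_1,\beta_6,-\beta_2,\beta_7,-\beta_3,\beta_8,-\beta_4,\beta_9$
are
$$
(20,0),\ (2,1),\ (1,2),\ (0,20),\ (-1,3),\ (-2,3),\ (-20,20),\ (-3,2),\
(-3,1).
$$
They are in counterclockwise order, so the weights are interlacing.
Grouping the terms of $\nu$ by the index $i$, we find
$$
\nu=20+(400+20)+(60+7+3)+(40+8+7+20)=585.
$$

The nine vectors just listed, followed by their negatives, are the edge
vectors of $\Pi$. The unimodular map $(x,y)\mapsto(-y,x+y)$ shifts this
sequence by three places. The area of $\Pi$ is the sum of all
$|\det(\beta_i,\beta_j)|$ with $i<j$. Pairs containing two, one, or none of
the long weights $\beta_2,\beta_5,\beta_8$ contribute $1200$, $720$ and
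$90$, respectively. By (\ref{triangle}), the triangles over the first three
edges have areas $40$, $\frac34$ and $\frac34$. Consequently
$$
\area(\Omega)=2010+6\cdot\left(40+\tfrac32\right)=2259<2340=4\nu.
$$
Since $1.012^2\cdot2259<2314$, we may take $\varepsilon=1/1000$.
\end{example}

\begin{corollary}
For all large $N$ there is a Gorenstein toric ring of dimension $d=9N-2$
with class group $\ZZ^2$, such that every module defining a noncommutative
crepant resolution has an indecomposable summand of rank at least
$1.0007^{\,d}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to Example~\ref{nine weights}. For $N\geq1000$ and
$t=\lfloor N/1000\rfloor$ we have
$\binom{N-1}{t}\geq((N-1)/t)^t\geq999^t$. Moreover,
$999^{1/9000}>1.0007$.
\end{proof}

%===========================================================
\section{Rigid modules and homogeneous bundles}

The group $H=\prod\GL(V_j)$ acts on $R$ and preserves the grading. Its
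center is $\GG_m^k$. By a \emph{homogeneous bundle} on $X$ we mean a vector
bundle that is equivariant for $H/\GG_m^k=\prod\PGL(V_j)$. In this section
we show that the summands of a noncommutative crepant resolution come from
such bundles.

\begin{lemma}\label{graded}
Let $M$ be a reflexive $\hat R$-module such that $\End(M)$ is
Cohen--Macaulay. Then each indecomposable summand of $M$ is the completion
of an indecomposable graded reflexive $R$-module $E$ with
$\Ext^1_R(E,E)=0$. For any two of these modules, $\Hom_R(E,E')$ is a
maximal Cohen--Macaulay module.
\end{lemma}

\begin{proof}
The ring $\hat R$ is regular in codimension two. So $M$ is locally free on
an open set $U'$ whose complement has codimension at least three. An
extension of $M$ by itself is reflexive, and hence splits as soon as it
splits over $U'$. This gives an injection of $\Ext^1(M,M)$ into
$H^1(U',\End(M))$, and the latter group vanishes by the depth hypothesis.

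Now we use \cite{KMV 2011}, Proposition~6.1: over the completion of a
finitely generated positively graded $\CC$-algebra, each finitely generated
module without self-extensions is the completion of a graded module. Apply
this to each indecomposable summand of $M$. The remaining assertions
concern graded modules, and can therefore be checked after completion.
\end{proof}

\begin{lemma}\label{equivariant}
Let $E$ be an indecomposable graded $R$-module with $\Ext^1_R(E,E)=0$. Then
the action of $H$ on $R$ lifts to an algebraic action on $E$. The subtorus
$G$ acts on $E$ by a character.
\end{lemma}

\begin{proof}
Let $\tilde H$ be the group of all pairs $(h,\varphi)$, where $h\in H$ and
$\varphi\colon E\ra E$ is a linear bijection of degree zero with
$\varphi(rx)=h(r)\varphi(x)$. Suppose $E$ has generators and relations in
degrees at most $n$. Then $\tilde H$ is a closed subgroup of
$H\times\GL(E_{\leq n})$. Its Lie algebra consists of the pairs
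$(\delta,\nabla)$, where $\delta$ lies in the Lie algebra of $H$ and
$\nabla\colon E\ra E$ is linear of degree zero with
$$
\nabla(rx)=\delta(r)x+r\nabla(x).
$$
For given $\delta$, the obstruction to solving this equation lies in
$\Ext^1_R(E,E)=0$, and the component of degree zero of a solution is again
a solution. Since $H$ is connected, $\tilde H\ra H$ is surjective.

The kernel is the unit group of the finite-dimensional local algebra
$\End_R(E)_0$, hence the product of the scalars $\GG_m$ and a unipotent
group. A Levi subgroup of $\tilde H$ is therefore a central extension of
$H$ by $\GG_m$. This extension splits, because the derived group of $H$ is
simply connected. So $H$ acts on $E$. The torus $G$ acts $R$-linearly, and
its weight spaces are direct summands of $E$. Hence there is only one.
\end{proof}

\begin{proposition}\label{bundle}
Let $E$ be an indecomposable graded reflexive $R$-module with
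$\Ext^1_R(E,E)=0$. Then there is an indecomposable homogeneous bundle
$\shE_0$ on $X$, a vector $a\in\ZZ^k$, and a $G$-equivariant isomorphism
$$
q^*(E|_U)\simeq p^*(\shE_0(a)).
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{equivariant}, the sheaf $q^*(E|_U)$ is $H$-equivariant. It is
locally free, because $H$ is transitive on $W$. The center $\GG_m^k$ acts
freely on $W$ with quotient $X$, so the sheaf descends to a homogeneous
bundle $\shE_0$. A decomposition of $\shE_0$ would give one of $E|_U$, and
then one of the reflexive module $E$. The $G$-linearization coming from
$G\subset H$ differs from the natural one on $q^*(E|_U)$ by a character of
$G$. As $\beta$ is surjective, we can remove this character by twisting
with a suitable $\shO_X(a)$.
\end{proof}

%===========================================================
\section{Homogeneous bundles of small rank}

Set $n=N-1$, and let $\shT$ be the tangent bundle of $\PP^n$. The
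stabilizer of a point of $\PP^n$ in $\PGL_N$ is the semidirect product of
$\GL_n$, which acts on the tangent space in the standard way, with the
cotangent space. Thus the irreducible homogeneous bundles on $\PP^n$ are
the Schur functors $\Sigma^\lambda\shT$, where
$\lambda_1\geq\ldots\geq\lambda_n$ are integers. For $\lambda\in\ZZ^n$, let
$\lambda_+$ be the sum of the positive entries and $-\lambda_-$ the sum of
the negative entries. Then $\Sigma^\lambda\shT$ is a direct summand of
$\shT^{\otimes\lambda_+}\otimes(\shT^\vee)^{\otimes\lambda_-}$.

\begin{definition}
A vector bundle on $X$ is \emph{$t$-small} if it is an iterated extension
of bundles
$\Sigma^{\lambda^1}\shT\boxtimes\ldots\boxtimes\Sigma^{\lambda^k}\shT$ with
$\lambda^j_+\leq t$ and $\lambda^j_-\leq t$ for all $j$.
\end{definition}

Note that $\shE^\vee\otimes\shE'$ is $2t$-small if $\shE$ and $\shE'$ are
$t$-small. The following estimate is the source of the binomial coefficient
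in Theorem~\ref{main}.

\begin{lemma}\label{weights}
Suppose $1\leq t\leq n/3$, and let $\mu\in\ZZ^n$ be a weight of a
representation of $\GL_n$ of dimension less than $\binom nt$. Then some
integer $u=u(\mu)$ occurs more than $n-t$ times among the entries of $\mu$,
and $\lambda=\mu-(u,\ldots,u)$ satisfies $\lambda_+<t$ and $\lambda_-<t$.
Two weights differing in at most two entries have the same $u$.
\end{lemma}

\begin{proof}
Group the positions $1,\ldots,n$ into classes according to the value of
$\mu$. Suppose no class has more than $n-t$ elements. Then some union of
classes has between $t$ and $n-t$ elements: either one class has at least
$t$ elements, or we add up classes until we first reach $t$, and get fewer
than $2t\leq n-t$. So $\mu$ has at least $\binom nt$ different
permutations. They are all weights, which is impossible. Hence $u(\mu)$
exists. It does not change if two entries are changed, because $n>2t$.

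Suppose $\lambda_+\geq t$. If some entry of $\mu$ is at least $u+2$, lower
it by one and raise an entry $u$ by one. The result lies on a root string
through $\mu$, so it is again a weight. It has the same $u$ and the same
$\lambda_+$. Repeating this, we arrive at a weight with at least $t$
entries equal to $u+1$, contradicting the first part. The argument for
$\lambda_-$ is symmetric.
\end{proof}

\begin{proposition}\label{small}
Suppose $1\leq t\leq n/3$. Each indecomposable homogeneous bundle on $X$ of
rank less than $\binom nt$ is the twist of a $t$-small bundle by a line
bundle.
\end{proposition}

\begin{proof}
The fiber at a point is an indecomposable representation of the stabilizer,
whose Levi subgroup is $\GL_n^k$. Applying Lemma~\ref{weights} to each
factor, we attach a vector $u\in\ZZ^k$ to each weight of the fiber. A root
vector of the stabilizer changes a weight in at most two entries. So the
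weight spaces with given $u$ span a subrepresentation, and only one $u$
occurs. Since $\det\shT=\shO(N)$, the twist by $\shO_X(-Nu)$ has $u=0$. By
Lemma~\ref{weights}, its composition factors have the required form.
\end{proof}

We need two properties of small bundles. The first is in the spirit of
Beilinson's description \cite{Beilinson 1978} of sheaves on projective
space. Recall that a $\ZZ^k$-graded $S$-module defines a sheaf on $X$, and
that $S(e)$ defines $\shO_X(e)$.

\begin{proposition}\label{complex}
Suppose $2t<N$. Each $t$-small bundle is isomorphic in $D^b(X)$ to the
complex of sheaves defined by a complex of free graded $S$-modules, which
lives in cohomological degrees $[-kt,kt]$ and whose terms are finite sums
of modules $S(e)$ with $e\in[-t,t]^k$.
\end{proposition}

\begin{proof}
For $e,e'\in[-t,t]^k$, all entries of $e'-e$ exceed $-N$. Hence
$\RHom_X(\shO(e),\shO(e'))$ is $S_{e'-e}$, placed in degree zero. So the
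homotopy category of bounded complexes of finite sums of these $S(e)$
embeds fully faithfully into $D^b(X)$. It is the homotopy category of
projective modules over a finite-dimensional algebra. Thus idempotents
split in it, and each object has a unique minimal representative.
Consequently, the objects of $D^b(X)$ with the asserted property are closed
under extensions and direct summands.

By the Euler sequence, $\shT$ is represented by a complex
$\shO\ra\shO(1)^N$ in degrees $-1,0$. Dually, $\shT^\vee$ is represented by
$\shO(-1)^N\ra\shO$ in degrees $0,1$. Taking tensor products, with at most
$t$ factors of each kind on each of the $k$ projective spaces, we obtain
the assertion.
\end{proof}

\begin{proposition}\label{nonvanishing}
Let $\shG\neq0$ be an $s$-small bundle and $I$ a set of indices. Suppose
$b\in\ZZ^k$ satisfies $b_j\leq-N-2s$ for $j\in I$ and $b_j\geq2s$ for
$j\notin I$. Then $H^{n|I|}(X,\shG(b))\neq0$.
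\end{proposition}

\begin{proof}
Let $\shQ=\shT(-1)$ be the tautological quotient bundle on $\PP^n$. By the
Borel--Weil--Bott theorem \cite{Bott 1957}, the bundle
$(\Sigma^\lambda\shQ)(l)$ has nonzero sections and no higher cohomology if
$\lambda_n+l\geq0$. We have
$$
(\Sigma^\lambda\shT)(l)=(\Sigma^\lambda\shQ)(l+\lambda_+-\lambda_-).
$$
Suppose $\lambda_\pm\leq s$. Then the cohomology of this bundle is nonzero
and concentrated in degree $0$ for $l\geq2s$. By Serre duality, it is
nonzero and concentrated in degree $n$ for $l\leq-N-2s$. So each factor in
the filtration of $\shG(b)$ has cohomology in degree $n|I|$ and in no other
degree.
\end{proof}

%===========================================================
\section{Local cohomology and forbidden cones}

In this section, $t\geq1$ is an integer with
\begin{equation}\label{bound on t}
2kt\leq N-4.
\end{equation}
As $k\geq5$, this implies $t\leq(N-1)/3$ and $4t<N$. We fix a reflexive
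$\hat R$-module $M$ such that $\End(M)$ is Cohen--Macaulay and all
indecomposable summands of $M$ have rank less than $\binom{N-1}{t}$.

Let $E$ be one of the graded modules from Lemma~\ref{graded}. By
Propositions~\ref{bundle} and~\ref{small}, there is a $t$-small bundle
$\shE$, a vector $c\in\ZZ^k$ and a $G$-equivariant isomorphism
$q^*(E|_U)\simeq p^*(\shE(c))$. Choose a complex for $\shE$ as in
Proposition~\ref{complex}, and let $F_E$ be its twist by $c$. We call
$$
\chi_E=\beta(c)\in\ZZ^2
$$
the \emph{center} of $E$.

Consider a second such module $E'$, with data $\shE'$ and $c'$. Set
$$
K=F_E^\vee\otimes_SF_{E'}\qquad\text{and}\qquad
\shG=\shE^\vee\otimes\shE'.
$$
The complex $K$ lives in degrees $[-2kt,2kt]$, and its terms are sums of
modules $S(e)$ with $e\in c'-c+[-2t,2t]^k$. For $a\in\ZZ^k$, put
$$
b=a+c'-c\qquad\text{and}\qquad I(a)=\{j\mid b_j<-N/2\}.
$$
We write $\RG_J(K)$ for the local cohomology of $K$ with supports in $Z_J$.
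In particular, $\RG_\emptyset(K)=K$. The point of the next lemma is that
different supports contribute to different multidegrees.

\begin{lemma}\label{separation}
The complex $\RG_J(K)$ has cohomology only in degrees between $N|J|-2kt$
and $N|J|+2kt$. Its homogeneous component $\RG_J(K)_a$ vanishes unless
$J=I(a)$. For $I=I(a)$ we have
$$
\RG(X,\shG(b))\simeq\RG_I(K)_a[\,|I|\,].
$$
\end{lemma}

\begin{proof}
The complex $\RG_J(S)$ is concentrated in cohomological degree $N|J|$.
There it is the tensor product of the modules $H^N_0(\CC[V_j])$ for
$j\in J$, which live in degrees $\leq-N$, and the rings $\CC[V_j]$ for
$j\notin J$, which live in degrees $\geq0$. This gives the first assertion.
Let $S(e)$ be a summand of a term of $K$. Since $4t<N$, the $j$-th entry of
$a+e$ is negative for $j\in I(a)$, and larger than $-N$ for
$j\notin I(a)$. This gives the second assertion.

The complex $\RG(V_j\setminus0,\shO)$ is an extension of
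$\RG_0(\CC[V_j])[1]$ by $\CC[V_j]$. Taking the tensor product over all $j$,
we see that $\RG(W,K)$ is an iterated extension of the complexes
$\RG_J(K)[\,|J|\,]$, each occurring once. Its component of degree $a$ is
$\RG(X,\shG(b))$, and in this degree only $J=I(a)$ survives.
\end{proof}

\begin{proposition}\label{vanishing}
With the preceding notation, the following holds:
\begin{enumerate}
\item
Restriction to $U$ gives a quasi-isomorphism $K^G\simeq\Hom_R(E,E')$.
\item
We have $\RG_I(K)^G=0$ for each half arc $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $D=\Hom_R(E,E')$. By construction,
$$
\RG(U,D)=\RG(W,K)^G=\bigoplus_{\beta(a)=0}\RG(X,\shG(b)).
$$
By Lemma~\ref{separation}, the summands with $I(a)=\emptyset$ add up to
$K^G$. The other summands have cohomology only in degrees
$\geq N-1-2kt>0$. Hence $K^G$ has no negative cohomology, and
$H^0(K^G)=H^0(U,D)=D$. The module $D$ is maximal Cohen--Macaulay, and the
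complement of $U$ has codimension at least $N-2$. So $H^i(U,D)=0$ for
$0<i\leq N-4$. In view of (\ref{bound on t}), this covers all positive
degrees in which $K^G$ can have cohomology. The first assertion follows.

A point of $V$ maps to the vertex $\mathfrak m$ if and only if the weights
of its nonzero components lie in an open half plane. So the zero set $Z$ of
$\mathfrak mS$ is the union of the subspaces $Z_A$, where $A$ runs over the
$k$ arcs of length $m$. By the first assertion,
$$
\RG_Z(K)^G\simeq\RG_{\mathfrak m}(D),
$$
and this is concentrated in degree $d$.

By Mayer--Vietoris, $\RG_Z(K)$ is an iterated extension of the complexes
$\RG_{A_1\cup\ldots\cup A_s}(K)[s-1]$, one for each nonempty set
$\{A_1,\ldots,A_s\}$ of arcs of length $m$. A half arc $I$ is such a union
in exactly one way, with $s=1$ or $s=2$. Suppose $\beta(a)=0$ and
$I(a)=I$. Then Lemma~\ref{separation} yields
$$
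\RG_Z(K)_a\simeq\RG_I(K)_a[s-1].
$$
The right side has cohomology only in degrees at most $(m+1)N+2kt<d$.
Therefore both sides vanish. For all other $a$ with $\beta(a)=0$, we have
$\RG_I(K)_a=0$ anyway.
\end{proof}

We now locate the centers. There is an integer $\kappa\geq0$, depending
only on the weights, with the following property: for each half arc $I$,
each lattice point in the cone $\sum\RR_{\geq0}\epsilon_j\beta_j$ can be
written as $\sum n_j\epsilon_j\beta_j$ with integers $n_j\geq-\kappa$. To
see this, round down the real coefficients. The remainder is one of
finitely many lattice points, and the weights generate $\ZZ^2$.

\begin{proposition}\label{centers}
We have $\chi_{E'}-\chi_E\in(N+8t+2\kappa)\,\Omega$.
\end{proposition}

\begin{proof}
Otherwise there is a half arc $I$ with
$\chi_{E'}-\chi_E\in(N+8t+2\kappa)C_I$. Since $v_I$ is a lattice point, we
may write
$$
\chi_{E'}-\chi_E=(N+8t+2\kappa)v_I+\sum_jn_j\epsilon_j\beta_j,\qquad
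n_j\geq-\kappa.
$$
Set $b_j=n_j+\kappa+4t$ for $j\notin I$, and $b_j=-N-(n_j+\kappa+4t)$ for
$j\in I$. The two formulas for $v_I$ show that
$\beta(b)=\chi_{E'}-\chi_E$. Thus $a=b-c'+c$ satisfies $\beta(a)=0$ and
$I(a)=I$. The bundle $\shG$ is $2t$-small, so $\RG(X,\shG(b))\neq0$ by
Proposition~\ref{nonvanishing}. Now Lemma~\ref{separation} gives
$\RG_I(K)_a\neq0$, in contradiction to Proposition~\ref{vanishing}.
\end{proof}

%===========================================================
\section{Line bundles on a crepant resolution}

Choose a character $\theta$ of $G$ in the interior of the cone spanned by
$\beta_m$ and $\beta_{m+1}$. A point $x\in V$ is $\theta$-semistable if and
only if $x_i\neq0$ and $x_j\neq0$ for some pair with
$1\leq i\leq m<j\leq i+m$. Hence the unstable locus is
$$
Z'=Z_{A_1}\cup\ldots\cup Z_{A_{m+1}},\qquad A_i=\{i,\ldots,i+m-1\}.
$$
The quotient $Y=[(V\setminus Z')/G]$ is a smooth Deligne--Mumford stack. It
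is proper over $\Spec R$, and the map to $\Spec R$ is an isomorphism over
$U$. Each $\chi\in\ZZ^2$ defines a line bundle $\shO_Y(\chi)$, and the
module $S(e)$ restricts to $\shO_Y(\beta(e))$.

The canonical bundle of $Y$ is trivial. Duality for finite group quotients,
followed by Grothendieck duality for the projective morphism from the
coarse space of $Y$ to $\Spec R$, gives
\begin{equation}\label{duality}
\RHom_Y(B,A)\simeq\RHom_R(\RHom_Y(A,B),R)
\end{equation}
for all $A,B\in D^b(Y)$.

\begin{lemma}\label{Grothendieck group}
The group $K_0(Y)$ is generated by the classes of the line bundles
$\shO_Y(\chi)$, and it has rank $\nu N^2$.
\end{lemma}

\begin{proof}
The equivariant Grothendieck group of $V$ is the group ring of $\ZZ^2$. By
the localization sequence, it maps onto $K_0(Y)$, and the kernel is the
ideal generated by the structure sheaves of the subspaces $Z_{A_i}$. Let
$P=\CC[\ZZ^2]$, with basis $z^\chi$, and set $g_j=(1-z^{-\beta_j})^N$.
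Using Koszul complexes, we get
$$
K_0(Y)\otimes\CC=P/(f_1,\ldots,f_{m+1}),\qquad f_i=g_i\cdots g_{i+m-1}.
$$
The $g_j$ are pairwise coprime, and $P/(g_i,g_j)$ has dimension
$N^2|\det(\beta_i,\beta_j)|$. So it suffices to show that, for any pairwise
coprime $g_1,\ldots,g_{2m}\in P$,
$$
\dim P/(f_1,\ldots,f_{m+1})=\sum_{1\leq i\leq m<j\leq i+m}\dim P/(g_i,g_j).
$$
This is clear for $m=1$. In general, let $\mathfrak a$ be the ideal
generated by $f_1/g_m,\ldots,f_m/g_m$. It contains $f_{m+1}$. As $g_m$ is a
nonzerodivisor modulo $f_{m+1}$, we have an exact sequence
$$
0\lra P/\mathfrak a\stackrel{g_m}{\lra}P/(f_1,\ldots,f_{m+1})\lra
P/(g_m,f_{m+1})\lra0.
$$
The right term accounts for the pairs with $i=m$. The ideal $\mathfrak a$
is generated by the products of $m-1$ consecutive members of
$g_1,\ldots,g_{m-1},g_{m+1},\ldots,g_{2m-1}$. By induction, the left term
accounts for the remaining pairs.
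\end{proof}

The second half of the next proof is the usual indecomposability argument
for categories with trivial Serre functor; compare \cite{BKR 2001} and
\cite{VdB 2004}.

\begin{proposition}\label{generation}
Let $t$ and $M\neq0$ be as in Section~4, and suppose in addition that
$\End(M)$ has finite global dimension. Then the classes of the complexes
$F_E$ generate $K_0(Y)$.
\end{proposition}

\begin{proof}
For $2\leq i\leq m+1$ we have
$$
(Z_{A_1}\cup\ldots\cup Z_{A_{i-1}})\cap Z_{A_i}=Z_{A_{i-1}\cup A_i}.
$$
The sets $A_i$ and $A_{i-1}\cup A_i$ are half arcs. So
Proposition~\ref{vanishing} and Mayer--Vietoris give $\RG_{Z'}(K)^G=0$, and
hence
$$
\RHom_Y(F_E,F_{E'})\simeq K^G\simeq\Hom_R(E,E').
$$
These identifications are induced by restriction to $U$, so they respect
composition. Let $F=\bigoplus F_E$ and $M_0=\bigoplus E$, with sums over
the indecomposable summands of $M$. Then $\RHom_Y(F,F)$ is the algebra
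$\Lambda=\End_R(M_0)$, placed in degree zero.

The complexes $F_E$ are graded by total degree, which makes $\Lambda$ a
graded algebra. Its completion is $\End(M)$, and minimal graded projective
resolutions remain minimal after completion. So each graded
$\Lambda$-module has a finite graded projective resolution. By the
Krull--Schmidt theorem, its terms are sums of shifts of the modules
$\Hom_R(M_0,E)$.

Now let $\shL=\shO_Y(\chi)$. The complex $\RHom_Y(F,\shL)$ of graded
$\Lambda$-modules has bounded and finitely generated cohomology. It is
nonzero, as one sees over $U$. Thus
$$
\shL'=\RHom_Y(F,\shL)\otimes^{\rm L}_\Lambda F
$$
is obtained from the $F_E$ by finitely many shifts and cones. The
evaluation map $\shL'\ra\shL$ induces an isomorphism on $\RHom_Y(F,-)$. In
particular $\shL'\neq0$, and the cone $C$ of this map satisfies
$\RHom_Y(F,C)=0$. By (\ref{duality}) we also have $\RHom_Y(C,F)=0$. So the
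connecting map $C\ra\shL'[1]$ is zero, and $\shL\simeq\shL'\oplus C$. But a
line bundle on $Y$ is indecomposable. Therefore $\shL\simeq\shL'$, and the
assertion follows from Lemma~\ref{Grothendieck group}.
\end{proof}

It remains to put the two counts together.

\begin{proof}[Proof of Theorem~\ref{main}]
The completion of a noncommutative crepant resolution of $R$ is one of
$\hat R$, and completion preserves ranks and direct sums. So we may assume
that $M$ is an $\hat R$-module. Set $t=\lfloor\varepsilon N\rfloor$. For
large $N$ we have $t\geq1$, and (\ref{bound on t}) holds. Suppose that $M$
is a direct sum of modules of rank less than $\binom{N-1}{t}$. Then the
results of Section~4 apply.

The terms of $F_E$ restrict to sums of line bundles $\shO_Y(\chi)$ with
$\chi\in\chi_E+2t\Pi$. Let $\Theta$ be the set of lattice points in the
union of the polygons $\chi_E+2t\Pi$. By Proposition~\ref{generation}, the
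line bundles with $\chi\in\Theta$ generate $K_0(Y)$. So
Lemma~\ref{Grothendieck group} gives
$$
|\Theta|\geq\nu N^2.
$$

On the other hand, the compact set $B=\Theta+[-\frac12,\frac12]^2$ has area
$|\Theta|$. Choose $\kappa'>0$, depending only on the weights, with
$[-1,1]^2\subset\kappa'\Pi$. By Proposition~\ref{centers} and (\ref{sum}),
$$
B-B\subset(N+8t+2\kappa)\Omega+(4t+\kappa')\Pi
\subset(N+12t+2\kappa+\kappa')\Omega.
$$
The Brunn--Minkowski inequality for compact plane sets, applied to $B$ and
$-B$, says that $\area(B-B)\geq4\area(B)$; see \cite{Gardner 2002}.
Altogether we obtain
$$
4\nu\leq\Big(1+12\varepsilon+\frac{2\kappa+\kappa'}{N}\Big)^2\area(\Omega).
$$
By the choice of $\varepsilon$, this fails as soon as $N$ exceeds a bound
depending only on the weights and on $\varepsilon$.
\end{proof}

%===========================================================
\begin{thebibliography}{99}

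\bibitem{Beilinson 1978}
{\sc A.~Beilinson}:
Coherent sheaves on $\PP^n$ and problems of linear algebra.
Funct.\ Anal.\ Appl.\ 12, 214--216 (1978).

\bibitem{Borisov; Hua 2009}
{\sc L.~Borisov} and {\sc Z.~Hua}:
On the conjecture of King for smooth toric Deligne--Mumford stacks.
Adv.\ Math.\ 221, 277--301 (2009).

\bibitem{Bott 1957}
{\sc R.~Bott}:
Homogeneous vector bundles.
Ann.\ of Math.\ (2) 66, 203--248 (1957).

\bibitem{BKR 2001}
{\sc T.~Bridgeland}, {\sc A.~King} and {\sc M.~Reid}:
The McKay correspondence as an equivalence of derived categories.
J.\ Amer.\ Math.\ Soc.\ 14, 535--554 (2001).

\bibitem{Broomhead 2012}
{\sc N.~Broomhead}:
Dimer models and Calabi--Yau algebras.
Mem.\ Amer.\ Math.\ Soc.\ 215, no.~1011 (2012).

\bibitem{Cox 1995}
{\sc D.~Cox}:
The homogeneous coordinate ring of a toric variety.
J.\ Algebr.\ Geom.\ 4, 17--50 (1995).

\bibitem{Efimov 2014}
{\sc A.~Efimov}:
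Maximal lengths of exceptional collections of line bundles.
J.\ London Math.\ Soc.\ (2) 90, 350--372 (2014).

\bibitem{Gardner 2002}
{\sc R.~Gardner}:
The Brunn--Minkowski inequality.
Bull.\ Amer.\ Math.\ Soc.\ 39, 355--405 (2002).

\bibitem{Hanihara; Nakajima 2026}
{\sc N.~Hanihara} and {\sc Y.~Nakajima}:
Non-commutative crepant resolutions via higher rank vector bundles.
arXiv:2611.35649.

\bibitem{KMV 2011}
{\sc B.~Keller}, {\sc D.~Murfet} and {\sc M.~Van den Bergh}:
On two examples by Iyama and Yoshino.
Compos.\ Math.\ 147, 591--612 (2011).

\bibitem{Malter; Sheshmani 2026}
{\sc A.~Malter} and {\sc A.~Sheshmani}:
Non-commutative crepant resolutions for (almost) simplicial toric algebras.
arXiv:2602.21802.

\bibitem{Polishchuk 2011}
{\sc A.~Polishchuk}:
$K$-theoretic exceptional collections at roots of unity.
J.\ K-Theory 7, 169--201 (2011).

\bibitem{Spenko; VdB 2017}
{\sc \v S.~\v Spenko} and {\sc M.~Van den Bergh}:
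Non-commutative resolutions of quotient singularities for reductive groups.
Invent.\ Math.\ 210, 3--67 (2017).

\bibitem{Spenko; VdB 2020}
{\sc \v S.~\v Spenko} and {\sc M.~Van den Bergh}:
Non-commutative crepant resolutions for some toric singularities I.
Int.\ Math.\ Res.\ Not.\ 2020, 8120--8138 (2020).

\bibitem{VdB 1993}
{\sc M.~Van den Bergh}:
Cohen--Macaulayness of semi-invariants for tori.
Trans.\ Amer.\ Math.\ Soc.\ 336, 557--580 (1993).

\bibitem{VdB 2004}
{\sc M.~Van den Bergh}:
Non-commutative crepant resolutions.
In: The legacy of Niels Henrik Abel, pp.~749--770.
Springer, Berlin, 2004.

\bibitem{VdB 2023}
{\sc M.~Van den Bergh}:
Noncommutative crepant resolutions, an overview.
In: Proc.\ Int.\ Cong.\ Math.\ 2022, Vol.~2.
EMS Press, Berlin, 2023.

\end{thebibliography}

\end{document}
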